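\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\nR}{{\mathbb R}}
\newcommand{\nC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\kip}{[\,\cdot\,,\cdot\,]}
\newcommand{\ahip}{\langle\,\cdot\,,\cdot\,\rangle}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[An energy identity for couplings in Kre\u{\i}n spaces]
{An energy identity for partially fundamentally reducible operators in Kre\u{\i}n spaces}
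\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a nonnegative partially fundamentally reducible operator in a Kre\u{\i}n space and let $m_+$ and $m_-$ be the Weyl functions of the two symmetric operators coupled by $A$. \'Curgus and Derkach characterized the regularity of the critical points of $A$ by the $D$-properties of the pair $(m_+,m_-)$, assuming that each of the two functions has a so-called $B$-property. A short proof of their theorem is given, in which the $B$-properties are not needed. It rests on one identity, which compares the resolvent of $A$ with the resolvent of the Hilbert space self-adjoint operator $JA$ in the energy seminorm of $JA$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the spectral function of a nonnegative operator in a Kre\u{\i}n space near its two possible singularities. Let $(\cK,\ahip)$ be a complex Hilbert space written as an orthogonal sum $\cK=\cK_+\oplus\cK_-$, let $P_\pm$ be the corresponding projections, and put $J=P_+-P_-$ and $[f,g]=\la Jf,g\ra$. Then $(\cK,\kip)$ is a Kre\u{\i}n space, and every Kre\u{\i}n space with a chosen fundamental decomposition has this form. An operator $A$ is self-adjoint and nonnegative in $(\cK,\kip)$ exactly when
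\[
S:=JA
\]
is self-adjoint and nonnegative in $(\cK,\ahip)$. If in addition $\rho(A)\ne\emptyset$, then $A$ has a spectral function, which can be unbounded only near $0$ and $\infty$. The points at which this happens are the \emph{singular critical points} of $A$, and they form the set $c_s(A)$.

The following class of operators was introduced by \'Curgus and Derkach \cite{CD}.

\begin{definition}\label{d:pfr}
A self-adjoint operator $A$ in $(\cK,\kip)$ is \emph{partially fundamentally reducible} if, for a suitable fundamental decomposition, the restriction $S_\pm$ of $JA$ to $\{f\in\cK_\pm\cap\dom A: Af\in\cK_\pm\}$ is a densely defined symmetric operator with defect numbers $(1,1)$ in the Hilbert space $\cK_\pm$.
\end{definition}

We always work with such a decomposition. There are then boundary triples $(\nC,\Gamma_0^\pm,\Gamma_1^\pm)$ for $S_\pm^*$ such that $S$ is the restriction of $S_+^*\oplus S_-^*$ given by the conditions
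\begin{equation}\label{e:coup}
\Gamma_0^+f_+=\Gamma_0^-f_-,\qquad \Gamma_1^+f_++\Gamma_1^-f_-=0,
\end{equation}
where $f_\pm=P_\pm f$. We call two such triples a \emph{coupled pair}. Let $m_+$ and $m_-$ be their Weyl functions, and set $Y_0=(0,1)$ and $Y_\infty=(1,\infty)$. For $p\in\{0,\infty\}$, the pair $(m_+,m_-)$ has the \emph{$D_p$-property} if the function
\begin{equation}\label{e:D}
D(y)=\frac{|\im m_+(iy)+\im m_-(iy)|}{|m_+(iy)+m_-(-iy)|}
\end{equation}
is bounded on $Y_p$.

This condition goes back to Karabash and Malamud \cite{KM} and Karabash and Kostenko \cite{KK}, who obtained it as a necessary condition from the growth of the resolvent. Kostenko \cite{Ko} proved its sufficiency for Sturm--Liouville operators with even coefficients, for which $m_+=m_-$. In that case he also showed that similarity to a self-adjoint operator is equivalent to linear growth of the resolvent. The main result of \cite{CD}, Theorems~5.7 and~5.8 there, is that the $D_p$-property (together with $\ker A=\ker A^2$ if $p=0$) characterizes $p\notin c_s(A)$, provided that $m_+$ and $m_-$ have the \emph{$B_p$-property}. The latter is a weighted $L^2$ bound for a generalized Fourier transform; it is verified in \cite{CD} for functions with power asymptotics by a Schur test and a Tauberian theorem.

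The closest earlier work is that of \'Curgus, Derkach and Trunk \cite{CDT}. They work with operators that are real with respect to a conjugation, and replace the $B_p$-property by the assumption that $\re m_+(iy)\re m_-(iy)>0$ for $y$ near $p$. This sign condition can be reached by a change of boundary triples (cf.\ \cite[Corollary~4.4]{CD}). Our statement is therefore close to theirs, and what we offer is chiefly the proof. In \cite{Ko,CD,CDT} sufficiency is obtained by inserting Kre\u{\i}n's resolvent formula into a criterion of Veseli\'c \cite{Ve} and estimating the resulting integrals of transforms and Weyl functions. The idea that bounds for such integrals can be borrowed from auxiliary self-adjoint operators is taken from \cite{Ko,CDT}.

Here the auxiliary operator is $S$ itself, and we compare vectors rather than integrals. For $f\in\cK_+$ let $w=(S_F^+-iy)^{-1}f$, where $S_F^+$ is the Friedrichs extension of $S_+$. One application of Green's identity gives, for a suitable coupled pair,
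\[
\bigl\|S^{1/2}\bigl((A-iy)^{-1}f-w\bigr)\bigr\|
=\left|\frac{m_+(iy)+m_-(iy)}{m_+(iy)+m_-(-iy)}\right|\,
\bigl\|S^{1/2}\bigl((S-iy)^{-1}f-w\bigr)\bigr\|.
\]
The quotient is at most $1+D(y)$. The last norm involves only self-adjoint operators in Hilbert spaces, so it is square integrable in $y$ by the spectral theorem. This is the whole of the sufficiency argument. It needs no $B$-property, sign condition or conjugation, and no mixed terms between $\cK_+$ and $\cK_-$ occur.

The resulting criterion is Theorem~\ref{t:main}. Its proof uses the basic facts about boundary triples, the Friedrichs extension and Langer's spectral function that are listed in Section~\ref{s:pre}; no result of \cite{CD} or \cite{CDT} is used, and the part of Veseli\'c's criterion that we need is proved. In Subsection~\ref{ss:cons} we recover the theorems of \cite{CD} in their original form, including the one on Weyl functions with power asymptotics. Section~\ref{s:ex} contains an example in which the $B_0$-property fails.

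\subsection{Notation}
Norms, adjoints and square roots refer to $\ahip$, which is linear in its first argument, and $I$ is the identity operator. We put $\ov{\nR}=\nR\cup\{\infty\}$. A statement containing $\pm$ or $\mp$ stands for two statements, one for the upper and one for the lower signs. Results of \cite{CD} and \cite{CDT} are numbered as in the arXiv versions.

\section{Preliminaries}\label{s:pre}

\subsection{Weyl functions of symmetric operators}\label{ss:weyl}
The facts in this subsection are standard, see \cite{DM}. Let $T$ be a closed densely defined symmetric operator with defect numbers $(1,1)$ in a Hilbert space. A \emph{boundary triple} $(\nC,\Gamma_0,\Gamma_1)$ for $T^*$ is given by a linear surjection $(\Gamma_0,\Gamma_1):\dom T^*\to\nC^2$ satisfying Green's identity
\begin{equation}\label{e:green}
\la T^*f,g\ra-\la f,T^*g\ra=\Gamma_1f\,\ov{\Gamma_0g}-\Gamma_0f\,\ov{\Gamma_1g}.
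\end{equation}
The kernel of this surjection is $\dom T$, and $T_0=T^*|_{\ker\Gamma_0}$ is self-adjoint. For nonreal $z$ there is a unique $\psi(z)\in\ker(T^*-z)$ with $\Gamma_0\psi(z)=1$. The \emph{Weyl function} $m(z)=\Gamma_1\psi(z)$ is a Nevanlinna function, $m(\ov z)=\ov{m(z)}$, and
\begin{align}
m(z)-\ov{m(\zeta)}&=(z-\ov\zeta)\,\la\psi(z),\psi(\zeta)\ra,\label{e:Q}\\
\Gamma_1(T_0-z)^{-1}h&=\la h,\psi(\ov z)\ra.\label{e:G1}
\end{align}
In particular, $\|\psi(iy)\|^2=\|\psi(-iy)\|^2=\im m(iy)/y$.

The \emph{rotation} of the triple by an angle $\theta$ is the boundary triple given by the maps $\Gamma_0\cos\theta-\Gamma_1\sin\theta$ and $\Gamma_0\sin\theta+\Gamma_1\cos\theta$. Every self-adjoint extension of $T$ becomes $T_0$ after a suitable rotation. Any two Weyl functions of $T$ differ by a M\"obius transformation with a matrix in $\operatorname{SL}(2,\nR)$.

\subsection{Nonnegative operators in Hilbert spaces}
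Let $L$ be a nonnegative self-adjoint operator. Since $\int_0^\infty t(t^2+y^2)^{-1}dy=\pi/2$ for $t>0$, the spectral theorem gives
\begin{equation}\label{e:sq}
\int_0^\infty\bigl\|L^{1/2}(L\pm iy)^{-1}f\bigr\|^2dy\le\frac\pi2\,\|f\|^2 .
\end{equation}
The Friedrichs extension $T_F$ of a nonnegative symmetric operator $T$ is the self-adjoint operator associated with the closure of the form $\la Tf,f\ra$, see \cite[Section~VI.2.3]{Ka}. If $L$ extends $T$, possibly in a larger Hilbert space, then the closed form $\|L^{1/2}f\|^2$ extends this closure. Hence
\begin{equation}\label{e:fr}
w\in\dom L^{1/2}\quad\text{and}\quad\|L^{1/2}w\|^2=\la T_Fw,w\ra\qquad\text{for all}\quad w\in\dom T_F .
\end{equation}

\subsection{Nonnegative operators in Kre\u{\i}n spaces}\label{ss:krein}
Let $A$ be a nonnegative self-adjoint operator in $(\cK,\kip)$ with $\rho(A)\ne\emptyset$. Put
\begin{alignat*}{2}
\Omega_0&=\ov\nR\setminus[-1,1],&\qquad \Delta_{0,n}&=[1/n,1],\\
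\Omega_\infty&=(-1,1),&\qquad \Delta_{\infty,n}&=[1,n],
\end{alignat*}
and for $p\in\{0,\infty\}$ let $\cI_p$ be the family of all intervals $\pm\Delta_{p,n}$, $n=2,3,\dots$. By Langer's theory \cite[Sections~II.3 and~II.5]{La}, the spectrum of $A$ is real and $A$ has a spectral function $E$ with the following properties.
\begin{enumerate}
\item[(E1)] Each $E(\Delta)$ is a bounded projection which is self-adjoint in $(\cK,\kip)$ and commutes with the resolvent of $A$. The part of $A$ in $E(\Delta)\cK$ has its spectrum in $\ov\Delta$, and it is bounded if $\Delta$ is bounded.
\item[(E2)] If $\Delta$ is a compact interval on which $\pm t>0$, then $(E(\Delta)\cK,\pm\kip)$ is a Hilbert space.
\item[(E3)] We have $p\notin c_s(A)$ if and only if $\sup_{\Delta\in\cI_p}\|E(\Delta)\|<\infty$. In this case, with strong convergence,
\[
I=E(\Omega_p)+E_p+\lim_{n\to\infty}\bigl(E(\Delta_{p,n})+E(-\Delta_{p,n})\bigr),
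\]
where $E_0$ is a bounded projection onto $\ker A^2$ and $E_\infty=0$.
\end{enumerate}
The first sentence of (E3) serves as the definition of $c_s(A)$. It agrees with the definition by strong limits used in \cite{CD}, because the operators $\pm JE(\pm\Delta_{p,n})$ are nonnegative and increase with $n$. For real $y\ne0$ we put
\[
N(y)=|y|\,\bigl\|(A-iy)^{-1}\bigr\|.
\]

The next lemma is known; part (a) is one half of Veseli\'c's criterion \cite{Ve}.

\begin{lemma}\label{l:spec}
Let $A$ be as above, $S=JA$ and $p\in\{0,\infty\}$.
\begin{enumerate}
\item[(a)] If $\int_{Y_p}\|S^{1/2}(A-iy)^{-1}f\|^2dy\le C\|f\|^2$ for all $f\in\cK$, then $p\notin c_s(A)$.
\item[(b)] Let $p\notin c_s(A)$ and, if $p=0$, let $\ker A=\ker A^2$. Then $N$ is bounded on $Y_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta\in\cI_p$ and $F=E(\Delta)$. The part of $A$ in $F\cK$ is self-adjoint in the Hilbert space of (E2).

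(a) Let $\mu$ be the spectral measure of this part for the vector $Ff$, so that $\mu(\Delta)=|[Ff,f]|$. With $u=(A-iy)^{-1}f$ we have
\[
\|S^{1/2}u\|^2=[AFu,Fu]+[A(I-F)u,(I-F)u]\ge[AFu,Fu]=\int_\Delta\frac{|t|\,d\mu(t)}{t^2+y^2}.
\]
For $t\in\Delta$ the integral of $|t|/(t^2+y^2)$ over $y\in Y_p$ is at least $\pi/4$. Thus $|[Ff,f]|\le(4C/\pi)\|f\|^2$. As $JF$ is self-adjoint in $(\cK,\ahip)$, this means that $\|F\|\le4C/\pi$.

(b) The resolvent bound in the Hilbert space of (E2) gives
\[
y\,\bigl|[(A-iy)^{-1}Ff,g]\bigr|\le|[Ff,f]|^{1/2}\,|[Fg,g]|^{1/2}\le\|F\|\,\|f\|\,\|g\|,
\]
so $y(A-iy)^{-1}F$ is bounded uniformly in $y>0$ and $\Delta\in\cI_p$. Next, $AE_p=0$, whence $y(A-iy)^{-1}E_p=iE_p$. Finally, $y(A-iy)^{-1}E(\Omega_p)$ is bounded on $Y_p$, since the part of $A$ in $E(\Omega_p)\cK$ is bounded if $p=\infty$ and boundedly invertible if $p=0$. Now apply the decomposition in (E3).
\end{proof}

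\section{Coupling of symmetric operators}\label{s:coup}

In this section and the next, unless stated otherwise, $A$ is a nonnegative partially fundamentally reducible operator and $S=JA$. The material of this section is the usual coupling construction, see \cite{DHMS}, \cite{KM} and \cite[Section~4]{CD}. We include the short proofs.

\subsection{Coupled pairs of boundary triples}

\begin{lemma}\label{l:pair}
Every boundary triple for $S_+^*$ belongs to a coupled pair.
\end{lemma}

\begin{proof}
The operator $T=S_+\oplus S_-$ is closed, has defect numbers $(2,2)$ and satisfies $T\subset S\subset T^*$. So $\dom S/\dom T$ has dimension two. If $f\in\dom S$ and $f_\pm\in\dom S_\pm$, then $f_\mp\in\dom S$ and $Sf_\mp=S_\mp^*f_\mp\in\cK_\mp$, that is, $f_\mp\in\dom S_\mp$. Therefore $P_\pm$ induces an injection, and hence a bijection, from $\dom S/\dom T$ to $\dom S_\pm^*/\dom S_\pm$. It follows that the equalities \eqref{e:coup}, with $f$ running over $\dom S$, define a surjection $(\Gamma_0^-,\Gamma_1^-):\dom S_-^*\to\nC^2$. Green's identity for it follows from that for $S_+^*$ and the symmetry of $S$. The conditions \eqref{e:coup} single out a subspace of codimension two in $\dom T^*$ which contains $\dom S$, and hence equals $\dom S$.
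\end{proof}

\subsection{The resolvents of $A$ and $JA$}
Fix a coupled pair. Let $\psi_\pm$, $m_\pm$ and $S_0^\pm=S_\pm^*|_{\ker\Gamma_0^\pm}$ be the associated objects from Subsection~\ref{ss:weyl}, and put $S_0=S_0^+\oplus S_0^-$. Since $A-iy=J(S-iyJ)$, we can treat $S$ and $A$ together by inverting $S-iyG$ for $G\in\{I,J\}$. For real $y\ne0$ define
\begin{alignat*}{2}
\psi_I(y)&=\psi_+(iy)+\psi_-(iy),&\qquad M_I(y)&=m_+(iy)+m_-(iy),\\
\psi_J(y)&=\psi_+(iy)+\psi_-(-iy),&\qquad M_J(y)&=m_+(iy)+m_-(-iy).
\end{alignat*}
Note that
\begin{equation}\label{e:re}
\re M_I(y)=\re M_J(y)\qquad\text{and}\qquad |\im M_I(y)|=D(y)\,|M_J(y)|,
\end{equation}
where $D$ is well defined by the next proposition.

\begin{proposition}\label{p:res}
Let $G\in\{I,J\}$ and $y\in\nR\setminus\{0\}$. Then $M_G(y)\ne0$, the operator $S-iyG$ is boundedly invertible, and
\begin{equation}\label{e:res}
(S-iyG)^{-1}f=(S_0-iyG)^{-1}f-\frac{\la f,\psi_G(-y)\ra}{M_G(y)}\,\psi_G(y),\qquad f\in\cK.
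\end{equation}
In particular $iy\in\rho(A)$, and for every coupled pair
\begin{equation}\label{e:ND}
|N(y)-D(y)|\le1 .
\end{equation}
\end{proposition}

\begin{proof}
If $Su=iyGu$, then $\la Su,u\ra$ is both real and purely imaginary, so it vanishes. As $S\ge0$, we get $Su=0$ and then $u=0$. Thus $S-iyG$ is injective. If $M_G(y)$ were zero, the nonzero vector $\psi_G(y)$ would satisfy \eqref{e:coup} and lie in the kernel of $S-iyG$. So $M_G(y)\ne0$.

The operator $S_0-iyG$ is the orthogonal sum of $S_0^+-iy$ and one of $S_0^-\mp iy$, so it has an inverse of norm at most $1/|y|$. For $c\in\nC$ the vector $u=(S_0-iyG)^{-1}f+c\,\psi_G(y)$ solves $(S_+^*\oplus S_-^*-iyG)u=f$. It satisfies $\Gamma_0^\pm u_\pm=c$ and, by \eqref{e:G1},
\[
\Gamma_1^+u_++\Gamma_1^-u_-=\la f,\psi_G(-y)\ra+c\,M_G(y).
\]
Choosing $c$ so that this vanishes proves \eqref{e:res}. Finally, $\|\psi_J(\pm y)\|^2=\im M_I(y)/y$. Hence for $G=J$ the rank one operator in \eqref{e:res} has norm $D(y)/|y|$, while the operator on the left has norm $N(y)/|y|$. This gives \eqref{e:ND}.
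\end{proof}

\section{Regularity of critical points}\label{s:reg}

\subsection{The energy identity}
Let $S_F^\pm$ be the Friedrichs extension of $S_\pm$. By Subsection~\ref{ss:weyl} and Lemma~\ref{l:pair} there is a coupled pair with $S_0^+=S_F^+$.

\begin{lemma}\label{l:id}
Choose a coupled pair with $S_0^+=S_F^+$. For $f\in\cK_+$, real $y\ne0$ and $G\in\{I,J\}$ put $u_G=(S-iyG)^{-1}f$ and $w=(S_F^+-iy)^{-1}f$. Then
\begin{equation}\label{e:id}
|M_J(y)|\,\bigl\|S^{1/2}(u_J-w)\bigr\|=|M_I(y)|\,\bigl\|S^{1/2}(u_I-w)\bigr\|.
\end{equation}
\end{lemma}

\begin{proof}
Write $u=u_G$, $M=M_G(y)$ and $\beta=\la f,\psi_+(-iy)\ra$. We have $\Gamma_0^+w=0$, and \eqref{e:G1} and \eqref{e:res} give $\Gamma_1^+w=\beta$ and $\Gamma_0^+u_+=-\beta/M$. So Green's identity for $w$ and $u_+$ reads
\[
\la w,Su\ra=\la S_F^+w,u\ra+|\beta|^2/\,\ov M.
\]
By \eqref{e:fr} we have $w\in\dom S^{1/2}$ and
\begin{align*}
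\bigl\|S^{1/2}(u-w)\bigr\|^2
&=\la Su,u-w\ra-\la w,Su\ra+\la S_F^+w,w\ra\\
&=\la Su-S_F^+w,u-w\ra-|\beta|^2/\,\ov M .
\end{align*}
Since $Gw=w$, we have $Su-S_F^+w=iyG(u-w)$, so the last inner product is purely imaginary. Taking real parts, we obtain
\[
|M|^2\,\bigl\|S^{1/2}(u-w)\bigr\|^2=-|\beta|^2\re M .
\]
By \eqref{e:re} the right-hand side is the same for $G=I$ and $G=J$.
\end{proof}

\begin{proposition}\label{p:est}
For all $f\in\cK$ we have
\begin{equation}\label{e:est}
\int_0^\infty\frac{\|S^{1/2}(A-iy)^{-1}f\|^2}{(3+N(y))^2}\,dy\le4\pi\|f\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let first $f\in\cK_+$, and use the coupled pair and the notation of Lemma~\ref{l:id}. By \eqref{e:re} and \eqref{e:ND},
\[
|M_I|\le|\re M_I|+|\im M_I|\le(1+D)|M_J|\le(2+N)|M_J|.
\]
So \eqref{e:id} and the triangle inequality yield, for all real $y\neq0$,
\begin{equation}\label{e:pt}
\|S^{1/2}u_J\|\le\bigl(3+N(y)\bigr)\bigl(\|S^{1/2}u_I\|+\|S^{1/2}w\|\bigr).
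\end{equation}
Here $u_J=(A-iy)^{-1}f$, $u_I=(S-iy)^{-1}f$, and $\|S^{1/2}w\|=\|(S_F^+)^{1/2}(S_F^+-iy)^{-1}f\|$ by \eqref{e:fr}. Applying \eqref{e:sq} to $S$ and to $S_F^+$, we get \eqref{e:est} with $2\pi$ in place of $4\pi$.

The same bound holds for $f\in\cK_-$. Indeed, interchanging $\cK_+$ and $\cK_-$ and replacing $(A,J,y)$ by $(-A,-J,-y)$ preserves our hypotheses and leaves $S$, $S-iyJ$ and the value of $N$ unchanged. So \eqref{e:pt} holds for $f\in\cK_-$ with $u_J=-(A-iy)^{-1}f$, $u_I=(S+iy)^{-1}f$ and $w=(S_F^-+iy)^{-1}f$, and \eqref{e:sq} applies again. For general $f=f_++f_-$ use the inequality $\|a+b\|^2\le2\|a\|^2+2\|b\|^2$.
\end{proof}

\subsection{The regularity criterion}

\begin{theorem}\label{t:main}
Let $A$ be a nonnegative partially fundamentally reducible operator in a Kre\u{\i}n space, and let $m_+$ and $m_-$ be the Weyl functions of any coupled pair of boundary triples. Then $\rho(A)\ne\emptyset$, and for $p\in\{0,\infty\}$ the following statements are equivalent.
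\begin{enumerate}
\item[(i)] $p\notin c_s(A)$ and, if $p=0$, also $\ker A=\ker A^2$.
\item[(ii)] The function $N(y)=y\|(A-iy)^{-1}\|$ is bounded on $Y_p$.
\item[(iii)] The pair $(m_+,m_-)$ has the $D_p$-property.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{p:res} shows that $\rho(A)\ne\emptyset$ and that (ii) and (iii) are equivalent. By Lemma~\ref{l:spec}(b), (i) implies (ii). Assume (ii). Then $p\notin c_s(A)$ by Proposition~\ref{p:est} and Lemma~\ref{l:spec}(a). If $p=0$ and $A^2f=0$, then $y(A-iy)^{-1}f=if+y^{-1}Af$ is bounded as $y\downarrow0$, so $Af=0$.
\end{proof}

\subsection{Consequences}\label{ss:cons}
A nonnegative self-adjoint operator $A$ with $\rho(A)\neq\emptyset$ is similar to a self-adjoint operator in a Hilbert space (equivalently, is fundamentally reducible) if and only if $c_s(A)=\emptyset$ and $\ker A=\ker A^2$. For this classical fact see \cite[Section~II.5]{La} or \cite[Theorem~3.3]{BPT}. Thus Theorem~\ref{t:main} gives the following sharpening of \cite[Corollary~5.9]{CD}.

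\begin{corollary}\label{c:sim}
The operator $A$ is similar to a self-adjoint operator in a Hilbert space if and only if $D$ is bounded on $(0,\infty)$.
\end{corollary}

For $p=\infty$, Theorem~\ref{t:main} is \cite[Theorem~5.7]{CD} with the hypothesis on $B_\infty$-properties deleted. In \cite[Theorem~5.8]{CD} the condition $\ker A=\ker A^2$ stands on the other side of the equivalence. To recover that formulation we check that the $B_0$-property implies this condition.

By \cite[Definition~3.1]{CD}, $m_+$ has the $B_0$-property if $\varphi\mapsto\varphi(iy)$ is a bounded map into $L^2(Y_0,dy/\im m_+(iy))$ from the reproducing kernel Hilbert space with kernel $(m_+(z)-\ov{m_+(\zeta)})/(z-\ov\zeta)$. By \eqref{e:Q} this kernel equals $\la\psi_+(\ov\zeta),\psi_+(\ov z)\ra$, so the space consists of the functions $z\mapsto\la h,\psi_+(\ov z)\ra$ with $h\in\cK_+$. Hence the $B_0$-property implies
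\begin{equation}\label{e:B}
\int_0^1\frac{|\la h,\psi_+(-iy)\ra|^2}{\im m_+(iy)}\,dy<\infty\qquad\text{for all}\quad h\in\cK_+ .
\end{equation}

\begin{corollary}\label{c:B}
If $m_+$ has the $B_0$-property, then $\ker S_+^*=\ker S_+$ and $\ker A=\ker A^2$. Consequently, in this case $0\notin c_s(A)$ if and only if $\ker A=\ker A^2$ and $(m_+,m_-)$ has the $D_0$-property.
\end{corollary}

\begin{proof}
The denominator in \eqref{e:B} equals $y\|\psi_+(-iy)\|^2$, so the integrand does not depend on the boundary triple. Let $S_+^*h=0$. By \eqref{e:green} the number $\Gamma_1^+h\,\ov{\Gamma_0^+h}$ is real, so after a rotation we may assume that $\Gamma_0^+h=0$. Then $(S_0^+-iy)^{-1}h=ih/y$, and \eqref{e:G1} gives $|\la h,\psi_+(-iy)\ra|=|\Gamma_1^+h|/y$. The function $y\im m_+(iy)$ is nondecreasing, as for every Nevanlinna function. So the integrand is at least $|\Gamma_1^+h|^2/(y\im m_+(i))$, and \eqref{e:B} forces $\Gamma_1^+h=0$. Thus $h\in\ker S_+$.

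It follows that $P_+\ker A\subset\ker S_+\subset\ker A$, so $\ker A$ is invariant under $J$. If $A^2f=0$, then $\|Af\|^2=[Af,JAf]=[f,AJAf]=0$. The last assertion is now Theorem~\ref{t:main} for $p=0$.
\end{proof}

Finally, we derive \cite[Theorem~5.12]{CD} without a Tauberian theorem. It concerns two classes $\cA_\infty$ and $\cA_0$ of Nevanlinna functions. By their definition in \cite[Subsection~2.7]{CD}, for each $m\in\cA_p$ there are a real M\"obius transformation $\mu$ and numbers $C>0$ and $\alpha\in(0,1)$ such that $g(y)=\mu(m(iy))$ satisfies, as $y\to p$,
\begin{equation}\label{e:as}
g(y)\sim C(-iy)^{-\alpha}\quad\text{if } p=\infty,\qquad g(y)\sim-C(-iy)^{\alpha}\quad\text{if } p=0 .
\end{equation}
Nothing else about these classes will be used.

\begin{corollary}\label{c:as}
Let $S_\pm$ be a closed densely defined nonnegative operator with defect numbers $(1,1)$ in $\cK_\pm$ which has a Weyl function in $\cA_p$. Then every nonnegative self-adjoint extension $A$ of $S_+\oplus(-S_-)$ in $(\cK,\kip)$ has a nonempty resolvent set and satisfies statement {\rm(i)} of Theorem~{\rm\ref{t:main}}. If the hypothesis holds for both $p=0$ and $p=\infty$, then $A$ is similar to a self-adjoint operator in a Hilbert space.
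\end{corollary}

\begin{proof}
Since $JA\subset S_+^*\oplus S_-^*$, the restriction of $JA$ to $\cK_\pm\cap\dom A$ is a symmetric extension of $S_\pm$ in $\cK_\pm$. It is therefore $S_\pm$ or self-adjoint. If one of the two restrictions is self-adjoint, then $\cK_+$ reduces $JA$, so $A$ is self-adjoint in $(\cK,\ahip)$ and the claims are clear.

Otherwise $A$ is partially fundamentally reducible with the given $S_\pm$. The Weyl functions of a coupled pair have the form $m_\pm(iy)=\nu_\pm(g_\pm(y))$, where $g_\pm$ is as in \eqref{e:as} and $\nu_\pm$ is a real M\"obius transformation preserving the upper half-plane. Rotating one triple by $\theta$ and the other by $-\theta$ keeps them coupled, and each of the limits $c_\pm=\nu_\pm(0)$ is infinite for only one $\theta$ modulo $\pi$. So we may assume that both are finite. Then $d_\pm(y):=m_\pm(iy)-c_\pm\sim\nu_\pm'(0)g_\pm(y)$ with $\nu_\pm'(0)>0$.

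If $c_++c_-\ne0$, then $D(y)\to0$ as $y\to p$. If $c_++c_-=0$, then
\[
D\le\frac{\im d_++\im d_-}{|\re d_++\re d_-|}.
\]
By \eqref{e:as} the arguments of $d_+$ and $d_-$ have limits, both in $(0,\pi/2)$ if $p=\infty$ and both in $(\pi/2,\pi)$ if $p=0$. So this quotient is bounded near $p$. As $D$ is continuous on $(0,\infty)$, it is bounded on $Y_p$ in either case. Theorem~\ref{t:main} and Corollary~\ref{c:sim} complete the proof.
\end{proof}

\section{An example}\label{s:ex}

The following elementary example, a special case of those treated in \cite{CDT}, shows that Theorem~\ref{t:main} goes beyond the $B$-properties. It also explains the position of the kernel condition in statement (i).

\begin{example}
Let $a,b>0$, $\cK_+=L^2(0,b)$ and $\cK_-=L^2(-a,0)$. Let $Af=-(\sgn t)f''$ on the functions $f\in W^{2,2}(-a,b)$ with $f'(-a)=f'(b)=0$. The maps $\Gamma_0^\pm f=f'(0\pm)$ and $\Gamma_1^\pm f=\mp f(0\pm)$ form a coupled pair, with
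\[
m_+(z)=-\frac{\cot(b\sqrt z)}{\sqrt z},\qquad m_-(z)=-\frac{\cot(a\sqrt z)}{\sqrt z}.
\]
The constant function $1$ lies in $\ker S_+^*$ but not in $\ker S_+$, so $m_+$ does not have the $B_0$-property, by Corollary~\ref{c:B}. We have $D(y)\to1$ as $y\to\infty$. As $y\downarrow0$, the function $D$ tends to $(a+b)/|a-b|$ if $a\ne b$ and to $\infty$ if $a=b$. By Corollary~\ref{c:sim}, $A$ is similar to a self-adjoint operator exactly when $a\ne b$. For $a=b$ the $D_0$-property fails although $0\notin c_s(A)$, the spectrum being discrete. In accordance with Theorem~\ref{t:main}, $\ker A\ne\ker A^2$ in this case.
\end{example}

\end{document}
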